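# A short proof of the Fenn–Rourke theorem for 3-manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habiro and Widmer, extending work of Fenn and Rourke, determined when two framed links in a 3-manifold with boundary are related by stabilizations and handle slides. We give a short proof of their theorem. To an arbitrary 4-dimensional handle decomposition we associate a class of framed links, defined by one equation. Each handle move, and each relevant surgery, preserves that equation. We never have to eliminate or trade handles along a one-parameter family, and we assume no form of Kirby's theorem.

## 1. Introduction

### 1.1 The theorem

Let $M$ be a compact, connected, oriented 3-manifold with $n\ge1$ boundary components. Choose points $p_1,\dots,p_n$, one on each component. For a framed link $L\subset\operatorname{int}M$, let $M_L$ be the result of surgery and let $W_L$ be $M\times I$ with 2-handles attached along $L\times\{1\}$. Thus
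$$\partial W_L=M\cup(\partial M\times I)\cup M_L .$$
We use the arcs $p_k\times I$ to regard the $p_k$ as base points of $M_L$ too. The inclusions induce surjections between sets of homotopy classes of paths,
$$\pi_1(M;p_1,p_k)\xrightarrow{\ i_k\ }\pi_1(W_L;p_1,p_k)\xleftarrow{\ j_k\ }\pi_1(M_L;p_1,p_k).$$
For a second link $L'$, call these maps $i'_k$ and $j'_k$. Write $L\sim L'$ if the links are related by isotopies, handle slides and stabilizations. A stabilization adds or deletes an isolated $\pm1$-framed unknot.

Suppose we are given a homeomorphism $h\colon M_L\to M_{L'}$ relative to the boundary and bijections $f_k\colon\pi_1(W_L;p_1,p_k)\to\pi_1(W_{L'};p_1,p_k)$, with $f_1$ a group isomorphism, such that
$$f_k\,i_k=i'_k,\qquad f_k\,j_k=j'_k\,h_*\qquad(k=1,\dots,n).\tag{1}$$
Form the closed manifold $W=W_L\cup(-W_{L'})$, gluing by $h$ on $M_L$ and by the identity on the rest of the boundary.

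The group $\pi_1(\partial W_L)$ is generated by loops $\alpha\beta^{-1}$, where $\alpha$ in $M$ and $\beta$ in $M_L$ are paths from $p_1$ to some $p_k$. Choose a path $\gamma$ in $M$ homotopic to $\beta$ in $W_L$. By (1), $\gamma$ is homotopic to $h\beta$ in $W_{L'}$. So in both halves of $W$ our generator equals the loop $\alpha\gamma^{-1}$ of $M$, and its two images correspond under $f_1$. By van Kampen's theorem, $\mathrm{id}$ and $f_1^{-1}$ define a homomorphism $\pi_1W\to\pi_1W_L$. Let $\rho\colon W\to K(\pi_1W_L,1)$ be a map inducing it.

**Theorem** (Habiro–Widmer [HW1, Theorem 2.2]). *We have $L\sim L'$ if and only if there exist $h$ and $f_1,\dots,f_n$ satisfying (1) such that $\rho_*[W]=0$ in $H_4(\pi_1W_L;\mathbb Z)$.*

### 1.2 Earlier proofs and what is new

Kirby [Ki] treated $S^3$, and Fenn and Rourke [FR, Theorem 6] treated closed $M$. Garoufalidis and Kricker [GK] stated a relative version, which is correct when $\partial M$ is connected. The general statement is due to Habiro and Widmer, whose proof refers to [FR] for its main steps. Roberts [Ro] proved a companion theorem that allows a third move. For $S^3$ there are also proofs using presentations of mapping class groups [Lu, MP], but these do not address the condition in $H_4$.

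The established method starts from a 5-manifold bounded by $W$ and has three stages; see [HW1, §2.4] and the account in [Ro].

1. Surger the 5-manifold and modify the links until $W_L$ and $W_{L'}$ are diffeomorphic.
2. Join the two handle decompositions by Cerf's theorem. Then deform the resulting path of functions to remove its 0- and 4-handles. This uses the dovetail, or swallowtail, lemma; see also [La].
3. Replace the remaining 1- and 3-handles by 2-handles, continuously along the path, and follow the effect on the link.

What is new here is a proof without these constructions. We attach a link class $\lambda(V)$ to any cobordism $V$, with handles of all indices, and show that it is a bordism invariant. The theorem follows because $\lambda(W_L)$ is the class of $L$. The work of stages 2 and 3 is done by a three-line observation about spheres (Lemma 1) and an exchange of edges in a spanning tree. Of stage 1 we retain only the fact that consecutive levels of a bordism differ by a surgery.

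Several ingredients are borrowed. The Hopf move below is Fenn and Rourke's third move, in the restricted form used in [HW2]. Trading a 1-handle for a 2-handle, and the manipulations of meridians in Lemma 6, are classical [Ki, FR, GS]; compare also [Ke]. The idea of letting handles act on links is modelled on skein-theoretic TQFTs [Wa, CGHP].

### 1.3 Results quoted

We work smoothly, since a homeomorphism of 3-manifolds relative to the boundary can be isotoped to a diffeomorphism. Besides general position and basic handle theory, we use two textbook theorems. The earlier proofs use both.

**(B) Bordism** (Rokhlin, Thom; see [CF]). *Let $\rho\colon W\to B$ be a map from a closed oriented 4-manifold to a connected CW complex. If $W$ has signature zero and $\rho_*[W]=0$, then $(W,\rho)$ bounds a compact oriented 5-manifold mapping to $B$.*

This is the bordism spectral sequence together with $\Omega_1=\Omega_2=\Omega_3=0$ and $\Omega_4\cong\mathbb Z$.

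**(C) Handle moves** (Cerf [Ce]; see [GS, Theorem 4.2.12]). *Any two handle decompositions of a compact cobordism, relative to its lower end and ordered by index, are related by isotopies, handle slides, and births and deaths of cancelling pairs.*

A product side boundary $\partial M\times I$ is allowed, as all functions are fixed near it [Ro]. As usual, a pair is born in a small ball that misses the other attaching and belt spheres. Any cancelling pair can be put in this position by isotopies and slides.

## 2. Links modulo slides and Hopf moves

Fix a discrete group $G$. In Sections 2 and 3, every manifold is compact, oriented and equipped with a principal $G$-bundle, called its *cover*. A loop is *null* if it lifts to a loop, and a framed link is null if all its components are. Covers extend uniquely across balls of dimension at least 3 and across surgeries on null circles.

A manifold is *good* if its cover is connected. Equivalently, the manifold is connected and its holonomy $\pi_1\to G$ is onto. A connected manifold containing a good one is good. We shall use the following fact three times.

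> (∗) A path with both ends in a good submanifold $P$ can be closed up, by a path in $P$, to a null loop.

To see this, lift the path and join the ends of the lift in the cover of $P$.

A *Hopf move* adds or deletes a pair $K\cup m$, where $K$ is a null knot with any framing and $m$ is a 0-framed meridian of $K$. This means that $m$ bounds a disc which induces its framing, and which meets the rest of the link in a single transverse point, lying on $K$.

For a good 3-manifold $X$, let $\mathcal L(X)$ be the set of null framed links in $X$ modulo isotopies, handle slides and Hopf moves. Write $[J]$ for the class of $J$.

**Lemma 1.** *Let $J$ be a null link and $S$ a 2-sphere disjoint from $J$. Let $K$ and $K'$ be null framed knots in $X\setminus J$, each meeting $S$ transversally in one point. Then $[J\cup K]=[J\cup K']$.*

*Proof.* Perturb $K$ and $K'$ to be disjoint. Let $m\subset S$ be a circle separating the two intersection points, framed by $S$. In $J\cup K\cup K'\cup m$, the two discs of $S\setminus m$ show that $m$ is a 0-framed meridian of both $K$ and $K'$. Delete either $K'\cup m$ or $K\cup m$. ∎

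**Lemma 2.** *Let $A$ be a null link in a good 3-manifold $X$. Then $X_A$ is good, and there is a bijection*
$$\tau_A\colon\mathcal L(X_A)\to\mathcal L(X),\qquad [J]\mapsto[A\cup J],$$
*where $J$ is first pushed off the surgery solid tori.*

*Proof.* The exterior of $A$ is good, so $X_A$ is good. A link, a slide or a Hopf move lies in a neighbourhood of a graph, so it can be pushed off the surgery tori. An isotopy of $J$ across the core of such a torus changes $A\cup J$ by a slide over $A$. Hence $\tau_A$ is well defined.

Let $A^*$ consist of one 0-framed meridian for each component of $A$. Surgery on $A^*\subset X_A$ gives back $X$, and Hopf moves give
$$\tau_A\tau_{A^*}[J]=[A\cup A^*\cup J]=[J].$$
Thus $\tau_A$ is surjective and $\tau_{A^*}$ is injective. The same argument applied to $A^*$ shows that $\tau_{A^*}$ is surjective. So both maps are bijections. ∎

Next let $\mathcal S$ be a finite family of disjoint 2-spheres in the interior of a good 3-manifold $X$. Cut $X$ along $\mathcal S$ and cap off the new boundary spheres. We say that $\mathcal S$ *compresses $X$ to $Y$* if the result is a good manifold $Y$ together with some copies of $S^3$. Let $R\subset X$ be the piece that gives $Y$. It is $Y$ with some balls removed, so it is good.

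The *graph* of $\mathcal S$ has a vertex for each piece and an edge for each sphere. A *cut system* is the set $\mathcal T\subset\mathcal S$ of edges outside a spanning tree. A *dual link* for $\mathcal S$ is a null link $D=\bigcup_{T\in\mathcal T}D_T$, for some cut system $\mathcal T$, such that $D_T$ meets $T$ transversally once and misses the other spheres of $\mathcal T$. Its framings are arbitrary.

The manifold obtained by cutting $X$ along $\mathcal T$ is connected and contains $R$, so it is good. By (∗) and general position, every cut system has dual links.

**Lemma 3.** *Suppose that $\mathcal S$ compresses $X$ to $Y$. For a null link $J\subset R$, the class $[J\cup D]\in\mathcal L(X)$ is the same for all dual links $D$ disjoint from $J$. The rule $[J]\mapsto[J\cup D]$ defines a bijection $\mathcal L(Y)\to\mathcal L(X)$.*

*Proof.* Suppose first that $D$ and $D'$ belong to the same cut system. Put them in general position. Lemma 1, applied to the sphere $T$, replaces $D_T$ by $D'_T$. Do this for one $T$ at a time.

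Any two spanning trees are related by exchanges of single edges. So it remains to compare cut systems $\mathcal U\cup\{S\}$ and $\mathcal U\cup\{S'\}$. The spheres $\mathcal U\cup\{S,S'\}$ cut $X$ into two parts, and each of $S$ and $S'$ joins these parts. One part contains $R$ and is therefore good. Join $S$ to $S'$ by an arc in the other part, and close it up by (∗). This gives a null knot $K$ that crosses $S$ and $S'$ once each and misses $\mathcal U$. Choose dual links for the two cut systems with $D_S=K=D'_{S'}$. As before, Lemma 1 replaces $D_U$ by $D'_U$ for each $U\in\mathcal U$. This proves the first assertion.

Now fix $\mathcal T$ and $D$. Cutting $X$ along $\mathcal T$ leaves $R$ with punctured 3-spheres attached along a tree, and this is again $Y$ minus balls. Drilling out the arcs of $D$ joins these balls in pairs. So the complement in $X$ of regular neighbourhoods of the sets $T\cup D_T$ is $Y$ minus balls.

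Each such neighbourhood is a punctured $S^1\times S^2$ in which $D_T=S^1\times\mathrm{pt}$. Surgery on $D_T$, with any framing, turns it into a ball. Hence $X_D\cong Y$, compatibly with the covers, by a diffeomorphism that is the identity on $R$ away from these neighbourhoods. Under this identification our rule is the bijection $\tau_D$ of Lemma 2. ∎

## 3. The link class of a cobordism

Let $M$ be a good 3-manifold. A *cobordism* will mean a connected 4-manifold $V$ with $\partial V=M\cup(\partial M\times I)\cup Y$, whose cover extends that of $M$ and whose upper end $Y$ is good.

Choose a handle decomposition of $V$ built on $M\times I$ and ordered by index. Let $X$ be the level between the 1-handles and the 2-handles. It is connected because $V$ is, and it is good because it contains $M$ minus balls. The decomposition provides three links.

* The belt spheres of the 1-handles compress $X$ to $M$. Let $D$ be a dual link for them.
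* Let $A\subset X$ be the attaching link of the 2-handles. It is null, since its components bound discs in $V$.
* The attaching spheres of the 3-handles compress $X_A$ to $Y$. Let $E$ be a dual link for them, pushed off the surgery tori into $X\setminus A$.

Define $\lambda(V)\in\mathcal L(M)$ to be the class $[J]$ that solves
$$\boxed{\,[J\cup D]=[A\cup E]\quad\text{in }\mathcal L(X).\,}\tag{2}$$
By Lemmas 2 and 3 there is exactly one such class, and it does not depend on $D$ or $E$. For a null link $L$, the usual decomposition of $W_L$ has $D=E=\varnothing$. Hence
$$\lambda(W_L)=[L].\tag{3}$$

**Proposition 4.** *The class $\lambda(V)$ does not depend on the handle decomposition.*

*Proof.* We check that $J$ still solves (2) after each move in (C). Isotopies only transport the data and change links by isotopies. Every other move takes place near the handles involved and an arc or a small ball. We keep $J$ away from this region.

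*Slide of a 2-handle.* Push $E$ off the band. The right side of (2) then changes by a handle slide.

*Slide of a 1- or 3-handle.* In the relevant family $\mathcal S$, a sphere $S_2$ is replaced by a sphere $S_2'$ obtained by tubing together parallel copies of $S_2$ and of another member $S_1$. The spheres $S_1,S_2,S_2'$ bound a thrice-punctured 3-sphere. The family $\mathcal S\cup\{S_2'\}$ therefore compresses to the same end of $V$.

In the graph of this larger family, neither $S_2$ nor $S_2'$ is a loop. Contracting $S_2'$ gives the old graph, and contracting $S_2$ gives the new one. So old and new dual links are all dual links for the larger family. By Lemma 3 they give the same classes in (2).

*Birth of a $(0,1)$- or $(3,4)$-pair.* One of the two families gains a sphere bounding a ball. The old dual links remain dual links.

*Birth of a $(2,3)$-pair.* The link $A$ gains a small 0-framed unknot $U$. The new attaching sphere is the disc bounded by $U$, capped off in the surgery torus. So $E$ gains a meridian of $U$, which we give the framing 0. The right side of (2) changes by a Hopf move.

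*Birth of a $(1,2)$-pair.* The level $X$ becomes $X\#(S^1\times S^2)$. The new belt sphere is $\mathrm{pt}\times S^2$, and the new attaching circle is $C=S^1\times\mathrm{pt}$. Surgery on $C$ gives back $X$. Applying $\tau_C$ to (2) gives
$$[J\cup(D\cup C)]=[(A\cup C)\cup E].$$
Since $D\cup C$ is a dual link for the new family, this is (2) for the new decomposition. ∎

**Proposition 5.** *Let $V$ and $V'$ be cobordisms with the same boundary. If $V\cup(-V')$, with its cover, bounds a 5-manifold, then $\lambda(V)=\lambda(V')$.*

*Proof.* Suppose first that $V'$ is obtained from $V$ by surgery on a null circle. Join the neighbourhood $S^1\times D^3$ of the circle to $M\times I$ by a tube. The union is $M\times I$ with one 1-handle attached. Extend this to a handle decomposition of $V$, keeping the feet of the other 1-handles off the resulting $S^1\times S^2$ summand.

Then $X=X'\#(S^1\times S^2)$, where $X'$ is the level produced by the other 0- and 1-handles. We may take $D=D'\cup C$, where $D'$ is a dual link in $X'$ and $C=S^1\times\mathrm{pt}$. The knot $C$ is null because it is parallel to the surgery circle.

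The surgery replaces $S^1\times D^3$ by $D^2\times S^2$. In other words, it replaces the first 1-handle by a 2-handle along a small 0-framed unknot $U\subset X'$, and it leaves the other handles alone. We have $X=X'_U$, and $C$, suitably framed, is a 0-framed meridian of $U$. Apply $\tau_U$ to (2), and delete the Hopf pair $U\cup C$ on the left:
$$[J\cup D']=[(U\cup A)\cup E].$$
This is (2) for $V'$. So $\lambda(V)=\lambda(V')$.

In general, regard the 5-manifold as a connected bordism from $V$ to $V'$ relative to their boundary. Give it an ordered handle decomposition without 0- or 5-handles. All its levels are connected, so they are cobordisms in our sense, and they are good because they contain $M$. It suffices to show that, of any two consecutive levels, one comes from the other by surgery on a null circle.

For a 2-handle use the attaching circle, and for a 3-handle use the belt circle. These are null because they bound discs in the 5-manifold. For a 1-handle, (∗) provides a null circle in the upper level that runs once over the handle. Surgery on it cancels the handle and returns the lower level. It also returns the same cover, since nothing has changed outside a 4-ball. A 4-handle is a 1-handle turned upside down. ∎

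## 4. Proof of the theorem

We first show when Hopf moves can be dispensed with.

**Lemma 6.** *Let $M$ be good, and suppose that each of the links $L$ and $L'$ normally generates the subgroup $N\subset\pi_1M$ of null loops. If $[L]=[L']$ in $\mathcal L(M)$, then $L\sim L'$.*

*Proof.* Let $K\cup m$ be a Hopf pair added to a link $J$. Sliding a strand of $J$ or $K$ over $m$ passes that strand through $K$. Sliding $K$ over a new isolated $\pm1$-framed unknot changes the framing of $K$ by $\pm1$. That unknot can then be unlinked from $K$, by a slide over $m$, and deleted.

Hence the $\sim$-class of $J\cup K\cup m$ depends only on $J$ and on the free homotopy class $g$ of $K$ in $M$. We can choose $K\cup m$ away from any given move on $J$. So adding such a pair is a well-defined operation $H_g$ on $\sim$-classes, and these operations commute.

If $g$ lies in the normal closure of $J$, then $H_gJ\sim J$. Indeed, slide $K$ over components of $J$ until it is null-homotopic. By the above, we may then take $K$ to be a small unknot with framing 1. Sliding $m$ over $K$ turns the pair into isolated unknots with framings $+1$ and $-1$, which we delete.

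Now take a sequence of slides and Hopf moves from $L$ to $L'$. Since the $H_g$ commute, all deletions can be postponed to the end. This gives
$$H_{g_1}\cdots H_{g_r}L\ \sim\ H_{g'_1}\cdots H_{g'_s}L'$$
with all $g_i$ and $g'_j$ in $N$. By the previous paragraph, the left side is equivalent to $L$ and the right side to $L'$. ∎

**Sufficiency.** Assume (1) and $\rho_*[W]=0$. Put $G=\pi_1W_L$ and give $W$ the cover classified by $\rho$. Since $i_1$ is onto, $M$ is good. Its null loops form the subgroup $N=\ker i_1$, which equals $\ker i'_1$ by (1). So $N$ is normally generated by $L$, and also by $L'$. By Lemma 2, $W_L$ and $W_{L'}$ are cobordisms in the sense of Section 3.

Adding an isolated $\pm1$-framed unknot to $L$ replaces $W$ by $W\#\pm\mathbb{CP}^2$. This changes neither $G$ nor $N$ nor $\rho_*[W]$. We may therefore assume that $W$ has signature zero. By (B), $W$ bounds together with its cover. Proposition 5 and (3) now give
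$$[L]=\lambda(W_L)=\lambda(W_{L'})=[L'],$$
and Lemma 6 gives $L\sim L'$.

**Necessity.** An isotopy or a slide changes $W_L$ by a diffeomorphism fixed on $M\cup(\partial M\times I)$. A stabilization adds or removes a summand $\pm\mathbb{CP}^2$. So if $L\sim L'$, there is a manifold $Z$ that is obtained from each of $W_L$ and $W_{L'}$, relative to $M\cup(\partial M\times I)$, by adding such summands.

Collapsing the summands gives maps $q\colon Z\to W_L$ and $q'\colon Z\to W_{L'}$. They are diffeomorphisms on the boundary and isomorphisms on $\pi_1$. Put $h=q'q^{-1}|_{M_L}$ and $f_k=q'_*q_*^{-1}$. Then (1) holds.

The map $q\cup q'$ from the double $Z\cup(-Z)$ to $W$ has degree one. Its composite with $\rho$ induces $q_*$ on the fundamental group of each half, because $f_1^{-1}q'_*=q_*$. As $\partial Z$ is connected, these two groups generate the fundamental group of the double. Hence the composite factors, up to homotopy, through the fold map $Z\cup(-Z)\to Z$. Since $H_4(Z)=0$, we get $\rho_*[W]=0$. ∎

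**Remark.** Once $\rho$ is given, the proof of sufficiency never uses $\partial M\ne\varnothing$. So it also proves the hard direction of the closed theorem [FR, Theorem 6]. With $G$ trivial, it shows that any two links whose surgeries are orientation-preservingly diffeomorphic relative to the boundary are related by stabilizations, slides and unrestricted Hopf moves. This is [FR, Theorem 8] and [Ro, Theorem 1]. For $M=S^3$, Lemma 6 removes the Hopf moves and gives Kirby's theorem.
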